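\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathrm{II}}

\title[Uniqueness of Glued Special Lagrangian Tori]{Uniqueness of Glued Special Lagrangian Tori by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Take two flat special Lagrangian $3$-tori which cross at one point of a flat complex $3$-torus. D.~Lee~\cite{Lee} and Joyce~\cite{Joyce} replace the crossing by a Lawlor neck~\cite{Lawlor} of small size $\delta$, and obtain a special Lagrangian submanifold $M_\delta$ for a nearby flat Calabi--Yau structure. Imagi~\cite[Theorem~6.1]{Imagi} proves that a special Lagrangian submanifold which resembles the neck near the crossing, and the two tori far from it, is a translate of $M_\delta$. We give a short proof of this result, stated as Theorem~\ref{main} below.

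The difficulty is that nothing is assumed on the long annulus between the two regions. Imagi controls it by a theorem on general calibrated cones~\cite[Theorem~2.3]{Imagi}, extended to curved metrics in~\cite{Imagi2}, which rests on Simon's \L{}ojasiewicz inequality and growth estimates~\cite{Simon}. He then applies McLean's deformation theory~\cite{McLean}. Later annulus theorems use the same method of Simon (Edelen~\cite{Edelen}) or a symmetric epiperimetric inequality (Edelen, Spolaor and Velichkov~\cite{ESV}).

Our proof uses none of these. Besides the basic compactness and regularity theory of minimal submanifolds, which \cite{Imagi} also needs, it consists of two applications of the maximum principle. First, the squared distance to the tori is subharmonic on the whole complement of the neck. This region has \emph{no outer boundary}, so the neck alone bounds the distance, and the bound is $o(\delta)$. Second, a translation of size $o(\delta)$ makes the two submanifolds differ by an exact $1$-form, whose potential must then be constant. The use of the maximum principle for such a potential goes back to Thomas and Yau~\cite[Section~4]{TY}, and the use of periods as coordinates to Hitchin~\cite{Hitchin}. Trapping a minimal hypersurface near a plane over many scales is also a known device; see the discussion in~\cite[Section~2]{Edelen}.

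Section~\ref{statement} states the key step, Theorem~\ref{key}. Section~\ref{lemmas} contains the lemmas for it, and Section~\ref{proof} its proof. Section~\ref{main section} states and proves the main result. The appendix is not needed for the main result. It gives a short proof of Imagi's theorem on general calibrated cones, with no growth estimates.

\section{Statement of Theorem~\ref{key}}
\label{statement}
Let $\T^6=\R^6/\Z^6$, with the standard metric $g_0$. Let $P_1$, $P_2$ be $3$-planes with $P_1\oplus P_2=\R^6$ whose images $T_1,T_2\subset\T^6$ are compact tori meeting only at $0$. Set $P=P_1\cup P_2$ and $T=T_1\cup T_2$. Write $B(s)$ for the ball of radius $s$ about $0$. Fix $b>0$ such that $\overline{B(b)}$ embeds in $\T^6$ and meets $T$ only in $P\cap\overline{B(b)}$. Fix $a>1$ such that the radius $ab$ has the same property.

Let $L$ be a properly embedded minimal $3$-submanifold of $\R^6$ such that:
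\begin{itemize}
\item[(L)] outside a compact set, $L$ consists of one graph over the end of $P_1$ and one over the end of $P_2$, whose heights and slopes tend to $0$ at infinity.
\end{itemize}

Let $g_\delta$ be constant metrics tending to $g_0$ as $\delta\to0$. Until Section~\ref{main section}, balls and distances for an object indexed by $\delta$ refer to $g_\delta$. To dilate a subset of $\T^6$ means to dilate its pre-image in $\R^6$. For submanifolds, $N_\delta\to N$ means that on each compact set $N_\delta$ is eventually a single normal graph over $N$, with $C^1$-norm tending to $0$.

Call a family of compact minimal $3$-submanifolds $M_\delta$ of $(\T^6,g_\delta)$, without boundary, \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\delta^{-1}M_\delta\to L$ in $\R^6$;
\item[(A2)] $M_\delta\to T$ in a neighbourhood of $\T^6\setminus B(b)$.
\end{itemize}

\begin{theorem}
\label{key}
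Let $M_\delta$, $M'_\delta$ be admissible. Then there exists $c>0$ such that, for small $\delta$, the normal discs of radius $c\delta$ form a tubular neighbourhood of $M_\delta$. Moreover $M'_\delta=\{x+\nu(x)\mid x\in M_\delta\}$ for a normal vector field $\nu:M_\delta\to\R^6$ with
\[
\sup_{M_\delta}\bigl(|\nu|/\delta+|d\nu|\bigr)\to0\quad\text{as }\delta\to0.
\]
\end{theorem}

\section{Lemmas for Theorem~\ref{key}}
\label{lemmas}
We use the following standard facts on properly embedded minimal $m$-submanifolds of open subsets of Euclidean space; see Allard~\cite{Allard} and Simon~\cite[\S\S17, 19, 24, 41, 42]{GMT}. They apply to $g_\delta$ after a linear change of coordinates tending to the identity.
\begin{itemize}
\item[(F1)] (Monotonicity and compactness.) For $N$ minimal in a ball about $0$, the ratio $\Theta(N,s)=\Vol(N\cap B(s))/\Vol(\R^m\cap B(s))$ is non-decreasing in $s$. If $\Theta(N_j,s)$ tends to the same finite number $\Theta$ for every $s\in(0,a]$, then a subsequence converges as varifolds in $B(a)$ to a stationary integral cone of density $\Theta$. The supports converge locally in the Hausdorff sense.
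\item[(F2)] (Constancy.) A stationary integral $m$-varifold supported in a connected properly embedded $m$-submanifold is an integer multiple of it.
\item[(F3)] (Regularity.) If the volume measures of minimal submanifolds $N_j$ converge to that of a smooth properly embedded submanifold $N$, with multiplicity one, then $N_j\to N$, and the graphs converge smoothly on compact sets.
\end{itemize}

Throughout this section $M_\delta$ is admissible.

\begin{lemma}
\label{cone}
If $\rho=\rho_\delta\le b$ and $\rho/\delta\to\infty$ along a sequence $\delta\to0$, then a subsequence of $\rho^{-1}M_\delta$ converges in $B(a)$, as in \textup{(F1)}, to a cone of density $2$.
\end{lemma}
\begin{proof}
For a minimal $3$-submanifold $N$ transverse to $\partial B(s)$, the divergence theorem gives $3\Vol(N\cap B(s))=\int_{N\cap\partial B(s)}|x^\top|$. Hence $\Theta(M_\delta,ab)\to2$ by (A2), and $\Theta(L,R)\to2$ as $R\to\infty$ by (L). By (A1), $\Theta(M_\delta,R\delta)\to\Theta(L,R)$ for large $R$. Monotonicity now gives $\Theta(M_\delta,s\rho)\to2$ for every $s\in(0,a]$, and (F1) applies.
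\end{proof}

Define the height $h$ on $M_\delta$ to be $\dist(\cdot,P)$ in $B(ab)$ and $\dist(\cdot,T)$ outside $B(b)$. By (A2), the two definitions agree on the overlap for small $\delta$. Fix $\kappa\in(0,1)$ so small that the two cones
\[
U_i=\{x\ne0\mid\dist(x,P_i)\le\kappa|x|\},\qquad i=1,2,
\]
are disjoint for $g_0$, and hence for $g_\delta$ when $\delta$ is small.

\begin{lemma}
\label{height}
There exists $R_0$ such that $h<\kappa|x|$ on $M_\delta\cap\{R_0\delta<|x|<ab\}$ for small $\delta$. Moreover
\begin{equation}
\label{height estimate}
\lim_{R\to\infty}\ \limsup_{\delta\to0}\ \sup_{M_\delta\setminus\overline{B(R\delta)}}h/\delta=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho$ be the least number $\ge\delta$ such that $h<\kappa|x|$ on $M_\delta\cap\{\rho<|x|<ab\}$. By (A2), $\rho\le b$. For $s\in[\rho,b]$ set $W_s=M_\delta\setminus\overline{B(s)}$.

Each component of $W_s$ follows one torus $T_i$: it lies in $U_i$ within $B(ab)$, and near $T_i$ outside $B(b)$. On it $h=|z|$, where $z\in P_i^\perp$ is the displacement from that sheet. Locally $z$ is the restriction of an affine map, so it is harmonic on the minimal submanifold $M_\delta$. Thus
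\[
\Delta h^2=2|dz|^2\ge0\quad\text{on }W_s.
\]
No component of $W_s$ is compact. Indeed, $z$ would be constant on it, so the component would be $T_i+z$, with $z$ small by (A2). It would then contain the point $z$, which is not in $U_i$. The maximum principle therefore gives
\begin{equation}
\label{max}
\sup_{W_s}h=\max_{\partial W_s}h\le\kappa s,\qquad\text{where }\partial W_s\subset M_\delta\cap\partial B(s).
\end{equation}

Suppose $\rho/\delta\to\infty$ along a sequence, and take the cone given by Lemma~\ref{cone}. Since $\rho$ is least, $h\ge\kappa\rho$ at some point of $M_\delta\cap\partial B(\rho)$. So the cone contains a point $y$ with $|y|=1$ and $\dist(y,P)\ge\kappa$. It then contains $\lambda y$ for $1<\lambda<a$, and $\dist(\lambda y,P)>\kappa$. This contradicts \eqref{max} with $s=\rho$.

Thus $\rho\le R_0\delta$ for some $R_0$. For $R\ge R_0$, \eqref{max} and (A1) give
\[
\limsup_{\delta\to0}\ \sup_{W_{R\delta}}h/\delta\le\max_{L\cap\partial B(R)}\dist(\cdot,P).
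\]
By (L), the right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{lemma}
\label{planes}
If $\rho\le b$ and $\rho/\delta\to\infty$, then $\rho^{-1}M_\delta\to P$ in $B(a)\setminus\{0\}$.
\end{lemma}
\begin{proof}
By \eqref{height estimate}, every cone given by Lemma~\ref{cone} is supported in $P$. By (F2) it is $k_1P_1+k_2P_2$ for integers $k_i\ge0$ with $k_1+k_2=2$.

Consider the maximum of $|x|$ on the compact set $M_\delta\cap U_i\cap\{R_0\delta\le|x|\le\rho\}$. It exceeds $R_0\delta$ by (A1). By Lemma~\ref{height}, $U_i$ cuts out an open subset of $M_\delta\cap\{R_0\delta<|x|<ab\}$. Since $\Delta|x|^2=6$ on $M_\delta$, the maximum must equal $\rho$. So the cone meets $U_i$, and $k_i\ge1$. Hence $k_1=k_2=1$, and (F3) applies.
\end{proof}

\section{Proof of Theorem~\ref{key}}
\label{proof}
Take any sequence $\delta\to0$ and any points $p=p_\delta\in\T^6$, and write $|p|=\dist(p,0)$. We claim that, along a subsequence, $\delta^{-1}(M_\delta-p)$ and $\delta^{-1}(M'_\delta-p)$ converge to the \emph{same} limit, which is a translate of $L$, an affine plane, or empty.

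If $|p|/\delta$ is bounded, this is (A1). Otherwise we may suppose that $|p|/\delta\to\infty$, and that $\delta^{-1}(T-p)$ converges to a set $\Pi$ which is an affine plane or empty. If $\Pi$ is empty, then both limits are empty by \eqref{height estimate}. If not, set $\rho=\min\{|p|,b\}$. By Lemma~\ref{planes} and (A2), in a ball about $p$ whose radius is a fixed multiple of $\rho$, each of $M_\delta$, $M'_\delta$ is a single graph over a flat piece of $T$, with slope tending to $0$. Its height is $o(\delta)$ by \eqref{height estimate}. Since $\rho/\delta\to\infty$, both limits are $\Pi$. This proves the claim.

By (F3) the convergence is smooth, and each limit is smooth and properly embedded. If no $c$ as in the theorem existed, we could choose $p_\delta$ where normal discs of radius $o(\delta)$ fail to form a tubular neighbourhood, contradicting the claim. In the same way, $M'_\delta$ lies within distance $o(\delta)$ of $M_\delta$, it meets each normal disc exactly once, and the resulting field $\nu$ has $\sup|d\nu|\to0$. A failure of any of these at points $p_\delta$ would contradict the claim. \qed

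\section{The Main Result}
\label{main section}
Let $(\omega_0,J_0,\Omega_0)$ be the standard Calabi--Yau structure on $\R^6=\mathbb{C}^3$ and on $\T^6$. A special Lagrangian submanifold is one calibrated by $\re\Omega_0$. It is minimal, and both $\omega_0$ and $\im\Omega_0$ vanish on it~\cite{HL}. Suppose now that $P_1$, $P_2$ are special Lagrangian, and let $L$ be a Lawlor neck asymptotic to $P$. We use only that $L$ is connected, special Lagrangian, and satisfies (L).

As in \cite[Section~6]{Imagi}, we start from the output of the gluing construction (\cite[Theorem~3]{Lee} or \cite[Theorem~9.10]{Joyce}), which has these properties:
\begin{itemize}
\item[(P1)] $(J_\delta,\Omega_\delta,g_\delta)$ is the pull-back of $(J_0,\Omega_0,g_0)$ by a linear map preserving $\omega_0$, and tends to $(J_0,\Omega_0,g_0)$ as $\delta\to0$;
\item[(P2)] $M_\delta$ is compact and special Lagrangian in $(\T^6,\omega_0,J_\delta,\Omega_\delta)$;
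\item[(P3)] the numbers $\epsilon_\delta>0$ and $0<b_\delta<b'_\delta<1$ satisfy $\epsilon_\delta\to0$, $b_\delta/\delta\to\infty$, and $\limsup b'_\delta<b$ for some $b$ as in Section~\ref{statement};
\item[(P4)] in $B(b_\delta)$, $M_\delta$ is a normal graph over $\delta L\cap B(b_\delta)$ of $C^1$-norm less than $b_\delta\epsilon_\delta$;
\item[(P5)] outside $\overline{B(b'_\delta)}$, $M_\delta$ is a normal graph over $T\setminus\overline{B(b'_\delta)}$ of $C^1$-norm less than $b_\delta\epsilon_\delta$;
\item[(P6)] $M_\delta$ is diffeomorphic to $T_1\#T_2$.
\end{itemize}

\begin{remark}
We have written out three conventions which are tacit in \cite{Imagi}. Two of them, that $T_1\cap T_2=\{0\}$ and that the structures converge, are part of Lee's theorem. The third is that the balls $B(b'_\delta)$ stay inside a chart in which $T$ is a cone; this is the chart in which \cite{Imagi} applies the annulus theorem.
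\end{remark}

\begin{theorem}[Imagi]
\label{main}
Let $M_\delta$ be as above, and let $M'_\delta$ satisfy \textup{(P2)}, \textup{(P4)} and \textup{(P5)} in place of $M_\delta$. Then, for all sufficiently small $\delta$, $M'_\delta$ is a translate of $M_\delta$.
\end{theorem}

We deduce this from Theorem~\ref{key} and two propositions.

\begin{proposition}
\label{admissible}
The families $M_\delta$ and $M'_\delta$ are admissible.
\end{proposition}

For a normal vector field $\nu$ on a Lagrangian submanifold $M\subset\T^6$, define a $1$-form on $M$ by
\[
\alpha_\nu=\omega_0\bigl(\nu,\,dx+\tfrac12d\nu\bigr).
\]
Then $d\alpha_\nu=(x+\nu)^*\omega_0-x^*\omega_0$. So $\alpha_\nu$ is closed if the graph of $\nu$ is Lagrangian.

\begin{proposition}
\label{rigid}
There is an absolute constant $\eta>0$ with the following property. Let $M$ be a compact special Lagrangian submanifold of $(\T^6,\omega_0,J_\delta,\Omega_\delta)$, and $\nu$ a normal vector field on $M$ with special Lagrangian graph. If $|d\nu|\le\eta$ and $\alpha_\nu$ is exact, then $\nu=0$.
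\end{proposition}

\begin{proof}[Proof of Proposition~\ref{admissible}]
(A2) follows from (P3) and (P5). By (P4), the dilation of either family by $\delta^{-1}$ is, in $B(b_\delta/\delta)$, the graph of a normal field $w_\delta$ on $L\cap B(b_\delta/\delta)$ whose covariant derivative satisfies $|Dw_\delta|\le\epsilon_\delta$. Fix $y_0\in L$. Integrating along paths and using (L), we get
\[
|w_\delta(y)|\le|w_\delta(y_0)|+C\epsilon_\delta(1+|y|).
\]
So (A1) follows once we know that $w_\delta(y_0)\to0$.

If this fails, a subsequence of $w_\delta/|w_\delta(y_0)|$ converges locally uniformly to a parallel unit normal field $w$ on $L$. As $L$ is Lagrangian, $V=J_0w$ is a parallel tangent field. As $L$ is minimal, the Gauss equation gives $|\II(V,\cdot)|^2=-\operatorname{Ric}(V,V)=0$, where $\II$ is the second fundamental form. So $V$ is a constant unit vector of $\R^6$ which is everywhere tangent to $L$. By (L) it lies in $P_1\cap P_2=\{0\}$, a contradiction.
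\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Write $J=J_\delta$, $V=J\nu$ and $\alpha_\nu=du$. Since $M$ is Lagrangian, $V$ is tangent and the tensor $A(e,f,k)=\langle\II(e,f),Jk\rangle$ is totally symmetric. Define a symmetric endomorphism $S$ of $TM$ by $\langle Se,f\rangle=A(V,e,f)$. The splitting of $d\nu$ into tangential and normal parts is
\[
d\nu=S-J\nabla V,
\]
so $|S|,|\nabla V|\le\eta$. Set $Q=(I+S)^{-1}\nabla V$.

The pull-back of $\Omega_\delta$ by $x+\nu$ is $\det(I+S)\det(I-iQ)$ times the volume form of $M$. Its imaginary part vanishes, so $\tr Q=\det Q$. In terms of the adjugate matrix,
\begin{equation}
\label{SL}
\tr\bigl((I-\tfrac13\adj Q)\,Q\bigr)=0.
\end{equation}
On the other hand $\nabla u=(I+\frac12S)V=V+\frac12A(V,V,\cdot)$. Hence $|V|\le2|\nabla u|$, and
\[
\nabla^2u=(I+S)\nabla V+\tfrac12(\nabla A)(V,V,\cdot)=(I+S)^2Q+O(|\nabla u|).
\]
The constant in the last term may depend on $M$ and $\nu$. Substituting in \eqref{SL} gives
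\[
\tr\bigl((I-\tfrac13\adj Q)(I+S)^{-2}\,\nabla^2u\bigr)=O(|\nabla u|).
\]
The matrix multiplying $\nabla^2u$ is $I+O(\eta)$, with an absolute constant. So for small $\eta$ the function $u$ solves a linear uniformly elliptic equation with bounded coefficients and no zeroth-order term. By Hopf's strong maximum principle~\cite[Theorem~3.5]{GT}, $u$ is constant on each component of the compact manifold $M$. Hence $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{admissible} and Theorem~\ref{key}, $M'_\delta$ is the graph of a normal field $\nu_0$ on $M_\delta$, and $\sup|\alpha_{\nu_0}|=o(\delta)$.

Bases of $P_1\cap\Z^6$ and $P_2\cap\Z^6$ together form a basis $\lambda_1,\dots,\lambda_6$ of $\R^6=H_1(\T^6;\R)$. Represent the $\lambda_k$ by fixed loops in $T\setminus\overline{B(b)}$. By (A2) these lift to loops $\gamma_k$ in $M_\delta$ of bounded length. Their classes are independent, so by (P6) they form a basis of $H_1(M_\delta;\R)$. Define $t\in\R^6$ by
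\begin{equation}
\label{t}
\omega_0(t,\lambda_k)=-\int_{\gamma_k}\alpha_{\nu_0},\qquad k=1,\dots,6.
\end{equation}
Then $t=o(\delta)$, so $M'_\delta+s_\delta t$ is admissible for every choice of $s_\delta\in[0,1]$. By Theorem~\ref{key}, for small $\delta$ and all $s\in[0,1]$, the translate $M'_\delta+st$ lies in the tubular neighbourhood of $M_\delta$ and is the graph of a normal field $\nu_s$ with $|d\nu_s|\le\eta$. By the implicit function theorem, $\nu_s$ is smooth in $s$.

Use a dot for $d/ds$ and a prime for the derivative along $\gamma_k$. Since $x+\nu_s(x)-st\in M'_\delta$, both $\dot\nu_s-t$ and $\gamma_k'+\nu_s'$ are tangent to the Lagrangian submanifold $M'_\delta$ at this point. Integrating by parts, and then using this fact, we get
\[
\frac{d}{ds}\int_{\gamma_k}\alpha_{\nu_s}
=\oint\omega_0(\dot\nu_s,\gamma_k'+\nu_s')
=\oint\omega_0(t,\gamma_k'+\nu_s')
=\omega_0(t,\lambda_k).
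\]
By \eqref{t}, all periods of the closed form $\alpha_{\nu_1}$ vanish. Proposition~\ref{rigid} gives $\nu_1=0$, that is, $M'_\delta+t=M_\delta$.
\end{proof}

\begin{remark}
The proof shows in addition that the translation is $o(\delta)$. Since $\eta$ is absolute, we never need to know how the neighbourhood of $M_\delta$ given by deformation theory shrinks with $\delta$.
\end{remark}

\appendix
\section{General Calibrated Cones}
Let $\phi$ be a parallel calibration of degree $m$ on $\R^n$, with $1<m<n$. Let $X$ be a compact submanifold of $\Sph^{n-1}$ whose cone is a $\phi$-submanifold, that is, has volume form $\phi$. Set $r=|x|$ and $A(c,c')=\{c<r<c'\}$. For a normal field $\nu$ on part of the cone, let $G(\nu)$ be the set of points $|x|(x+\nu(x))/|x+\nu(x)|$, and let $\|\nu\|_{C^1_{\mathrm{cyl}}}=\sup(|\nu|/r+|D\nu|)$.

\begin{theorem}[{Imagi~\cite[Theorem~2.3]{Imagi}}]
\label{annulus}
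Let $0<\beta<1$. There exist $\theta=\theta(m,n,X)\in(0,1/2)$ and $\epsilon_0=\epsilon_0(m,n,X,\phi,\beta)>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $0<b_0<\beta b_1$. Let $M$ be a $\phi$-submanifold which is closed in $A(\beta b_0,b_1)$, and suppose
\[
M\cap A(\beta b_i,b_i)=G(\nu_i),\qquad\|\nu_i\|_{C^1_{\mathrm{cyl}}}\le\epsilon\qquad(i=0,1).
\]
Then $M=G(\nu)$ for a normal field $\nu$ extending $\nu_0$ and $\nu_1$, with $\|\nu\|_{C^1_{\mathrm{cyl}}}\le\epsilon^\theta$.
\end{theorem}

The monotone quantity $E$ below is Imagi's, and he notes in \cite{Imagi2} that the spherical slices of $M$ should behave like its gradient flow. The new point is Lemma~\ref{slice}, which gives a gradient inequality on each single slice and so replaces the growth estimates. We integrate it whatever the sign of $E$, as is done in \cite{ESV} for the inequality obtained there from competitors.

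For a normal field $v$ on $X$ in $\Sph^{n-1}$, set $F(v)=\Vol(G(v))-\Vol(X)$. Since $X$ is minimal, $dF(0)=0$. Write $\|\cdot\|_{\pm1}$ for the Sobolev norms of $H^{\pm1}$. The next lemma is the $H^{-1}$ form of Simon's inequality, and the proof is his reduction~\cite{Simon}; compare Chill~\cite{Chill}. It uses the classical inequality of \L{}ojasiewicz~\cite{Loj}: a real-analytic function $f$ near $0\in\R^k$ with $f(0)=0$ satisfies $|f|^{1-\gamma}\le C|df|$ near $0$, for some $\gamma\in(0,1/2]$.

\begin{lemma}
\label{LS}
There exist $\gamma\in(0,1/2]$ and $\zeta,C>0$, depending only on $X\subset\Sph^{n-1}$, such that $|F(v)|^{1-\gamma}\le C\|dF(v)\|_{-1}$ whenever $\|v\|_{C^1}\le\zeta$.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the Jacobi operator of $X$, that is, the linearization of $dF$ at $0$. Let $\pi$ be the $L^2$-projection onto its finite-dimensional kernel $K$, and set $N=dF+\pi$. The linearization $\mathcal J+\pi$ of $N$ is an isomorphism $H^1\to H^{-1}$ and $C^{2,1/2}\to C^{0,1/2}$. The integrand of $F$ is analytic in $(v,Dv)$. So the inverse function theorem gives an analytic map $U$ from a neighbourhood of $0$ in $K$ to $C^{2,1/2}$, with $U(0)=0$ and $N(U(k))=k$.

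Set $v'=U(\pi v)$ and $q=\|dF(v)\|_{-1}$. Both $v$ and $v'$ are $O(\zeta)$ in $C^1$, and $F$ has a first-order integrand. Hence
\[
\|dF(v)-dF(v')-\mathcal J(v-v')\|_{-1}\le C\zeta\|v-v'\|_1.
\]
For small $\zeta$ it follows that $\|v-v'\|_1\le C\|N(v)-N(v')\|_{-1}=Cq$. So $\|dF\|_{-1}\le Cq$ on the segment from $v$ to $v'$. This gives $|F(v)-F(v')|\le Cq^2$ and $|d(F\circ U)(\pi v)|\le Cq$. The \L{}ojasiewicz inequality for $F\circ U$ gives $|F(v')|^{1-\gamma}\le Cq$. Since $q$ is bounded and $2(1-\gamma)\ge1$, the lemma follows.
\end{proof}

Let $M$ be as in Theorem~\ref{annulus}. From now on $C$ depends only on $m,n,X,\phi,\beta$. Set $t=\log r$, which ranges over an interval $(t_0,t_1)$. Where $M=G(\nu)$, set $u(t,x)=e^{-t}\nu(e^tx)$ for $x\in X$, and call $M$ the graph of $u$. The norm $\|\nu\|_{C^1_{\mathrm{cyl}}}$ is equivalent to the $C^1$-norm of $u$ in the product metric. Set
\[
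\psi=r^{1-m}\partial_r\lrcorner\phi,\qquad
\mu=r^{-m}\,d\!\Vol_M,\qquad
\sigma=|\partial_r^\perp|,
\]
where $\partial_r^\perp$ is the part of $\partial_r$ normal to $M$. The form $\psi$ is pulled back from $\Sph^{n-1}$, and $d(r^m\psi)=m\phi$ by Cartan's formula. Since $\phi$ attains its maximum on the tangent planes of $M$,
\begin{equation}
\label{cousin}
(w\lrcorner\phi)|_M=0\quad\text{for every vector $w$ normal to }M.
\end{equation}
So $dg\wedge\psi=dg(r\partial_r^\top)\mu$ on $M$, for every function $g$. In particular, on $M$,
\begin{equation}
\label{identities}
dt\wedge\psi=(1-\sigma^2)\mu,\qquad
d\psi=m\sigma^2\mu,\qquad
|dg\wedge\psi|\le\|g\|_{C^1}\,\sigma\mu
\end{equation}
for $g\in C^1(\Sph^{n-1})$. For regular values $t$, and for intervals $I$, set
\[
Y_t=e^{-t}M\cap\Sph^{n-1},\qquad
E(t)=\int_{Y_t}\psi-\Vol(X),\qquad
\ell(I)=\int_{M\cap\{t\in I\}}\sigma\mu.
\]
By Stokes' theorem and \eqref{identities}, $E$ is non-decreasing. It is $O(\epsilon)$ at both ends, so
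\begin{equation}
\label{energy}
|E|\le C\epsilon,\qquad\int_M\sigma^2\mu\le C\epsilon,\qquad
\ell(I)\le C\sqrt\epsilon\quad\text{if }|I|\le1.
\end{equation}
The last bound is the Cauchy--Schwarz inequality, since $\mu=dt\wedge\psi+\sigma^2\mu$ has mass at most $C$ over $I$.

\begin{lemma}
\label{slice}
Suppose $M$ is the graph of $u$ over an open interval $I$, of any length, with $\|u\|_{C^1}\le\zeta$. Then $|E(t)|^{1-\gamma}\le C\|\sigma\|_{L^2(Y_t)}$ for $t\in I$, and $\ell(I)\le C\epsilon^\gamma$.
\end{lemma}
\begin{proof}
Dilate so that $t=0$. Write $Y=Y_0$ and $\|\sigma\|=\|\sigma\|_{L^2(Y)}$. Let $e_0=\partial_r^\top/|\partial_r^\top|$, so that $\langle x,e_0\rangle=\sqrt{1-\sigma^2}$ and $|e_0-x|\le\sqrt2\,\sigma$ on $Y$. Let $\xi=e_1\wedge\dots\wedge e_{m-1}$ be the unit tangent $(m-1)$-vector of $Y$. For a vector field $W$ along $Y$ tangent to the sphere, set
\[
\dot\xi=\sum_j e_1\wedge\dots\wedge dW(e_j)\wedge\dots\wedge e_{m-1}.
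\]
By \eqref{cousin}, $\phi(e_0\wedge\dot\xi)=\operatorname{div}_YW$, and $\phi(w\wedge\xi)=\langle w,e_0\rangle$ for every $w\in\R^n$.

The variation of $\int_Y\phi(x\wedge\xi)$ in the direction $W$ is $\int_Y\phi(W\wedge\xi+x\wedge\dot\xi)$. By Cartan's formula it also equals $m\int_Y\phi(W\wedge\xi)$. Hence $\int_Y\phi(x\wedge\dot\xi)=(m-1)\int_Y\langle W,e_0\rangle$. As $\langle W,x\rangle=0$, the first variation of the volume of $Y$ is
\[
\int_Y\operatorname{div}_YW=\int_Y\phi\bigl((e_0-x)\wedge\dot\xi\bigr)+(m-1)\int_Y\langle W,e_0-x\rangle.
\]
This is at most $C\int_Y\sigma(|dW|+|W|)$ in absolute value, so $\|dF(u(t))\|_{-1}\le C\|\sigma\|$. Also
\[
0\le F(u(t))-E(t)=\int_Y\bigl(1-\sqrt{1-\sigma^2}\bigr)\le\|\sigma\|^2.
\]
Lemma~\ref{LS} now gives the first assertion.

By the coarea formula, $E'\ge\|\sigma\|^2$ and $\ell(I)\le C\int_I\|\sigma\|\,dt$. Where $E\ne0$, we have $\|\sigma\|\le C|E|^{\gamma-1}\|\sigma\|^2\le C|E|^{\gamma-1}E'$. Almost everywhere on $\{E=0\}$ we have $E'=0$, and so $\|\sigma\|=0$. Since $E$ is monotone, integration gives $\ell(I)\le C\sup|E|^\gamma\le C\epsilon^\gamma$.
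\end{proof}

\begin{proof}[Proof of Theorem~\ref{annulus}]
Set $\lambda=\frac14\min\{1,|\log\beta|\}$. Let $\tau\in[t_0+2\lambda,t_1-2\lambda]$, and suppose $M$ is a graph over $(t_0,\tau)$ with $\|u\|_{C^1}\le\zeta$. By hypothesis this holds for $\tau=t_0+2\lambda$.

Lemma~\ref{slice} and \eqref{energy} give $\ell((t_0,\tau+2\lambda))\le C\epsilon^\gamma$. Apply Stokes' theorem to $g\psi$ between $Y_{t_0+\lambda}$ and $Y_t$. By \eqref{identities}, for $g\in C^1(\Sph^{n-1})$ and almost every $t<\tau+2\lambda$,
\[
\Bigl|\int_{Y_t}g\psi-\int_Xg\Bigr|\le C\epsilon^\gamma\|g\|_{C^1}.
\]
Integrate over $I=(\tau-2\lambda,\tau+2\lambda)$, and use $\mu=dt\wedge\psi+\sigma^2\mu$. For $g\in C^1(I\times\Sph^{n-1})$ we obtain
\begin{equation}
\label{weak}
\Bigl|\int_{M\cap\{t\in I\}}g\mu-\int_{I\times X}g\Bigr|\le C\epsilon^\gamma\|g\|_{C^1}.
\end{equation}
After dilation by $e^{-\tau}$, this says that on a fixed annulus the volume measure of $M$ tends to that of the cone as $\epsilon\to0$, uniformly in $M$ and $\tau$. So by (F3), if $\epsilon_0$ is small, $M$ is a graph over $(\tau-\lambda,\tau+\lambda)$ with $\|u\|_{C^2}\le\zeta$ there.

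In \eqref{weak} take $g\ge0$ equal to $\dist(\cdot,X)^2$ near $X$. This gives $\|u\|_{L^2}^2\le C\epsilon^\gamma$ on $(\tau-\lambda,\tau+\lambda)\times X$. By interpolation on this $m$-dimensional domain,
\begin{equation}
\label{final}
\|u\|_{C^1}\le C\|u\|_{L^2}^{2/(m+4)}\|u\|_{C^2}^{(m+2)/(m+4)}\le C\epsilon^{\gamma/(m+4)}.
\end{equation}

Small normal graph representations agree on overlaps. So we may replace $\tau$ by $\min\{\tau+\lambda,t_1-2\lambda\}$ and repeat, with the same constants. After finitely many steps, the intervals on which \eqref{final} holds cover $(t_0,t_1)$ together with the two given ends. Take $\theta=\gamma/(2m+8)$, and decrease $\epsilon_0$ to absorb the constant.
\end{proof}

\end{document}
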